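\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{(-\Delta)}

\title{A short existence proof for porous media equations\\
with multiplicative space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
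We give an elementary proof of the theorem of Dareiotis, Gerencs\'er and Gess on
martingale solutions of one-dimensional porous media equations with multiplicative
space-time white noise, including all of its estimates. The proof uses a single spectral
Galerkin approximation and obtains the required facts about fractional Sobolev spaces from
Parseval's identity.
\end{abstract}

\section{Introduction}

Fix $m>1$ and $T>0$, and write $u^{[a]}=|u|^{a-1}u$. This note concerns the equation
\begin{equation}\label{eq:main}
\partial_t u=\partial_x^2(u^{[m]})+\sigma(x,u)\xi,\qquad u(0)=u^{(0)},
\end{equation}
for $t\in[0,T]$ and $x\in I=(0,1)$, with zero boundary values, where $\xi$ is a space-time
white noise.

For spatially coloured noise one has the monotone operator theory \cite{KR,BDPR},
martingale solutions \cite{GRZ}, and entropy solutions \cite{DGG19}. For white noise and a
merely continuous $\sigma$, existence was proved by Dareiotis, Gerencs\'er and Gess
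\cite{DGG21}. Their central idea, which we keep, is to estimate the solution in $H^\gamma$
with $\gamma\in(-1,-1/2)$. The noise is Hilbert--Schmidt in this space, and the
Stroock--Varopoulos inequality shows that the drift dissipates a norm of positive order.
Their proof starts from viscous SPDEs with regularised coefficients, whose solvability is
imported from \cite{DGT}. It derives the Stroock--Varopoulos inequality from the
Caffarelli--Silvestre extension, identifies spectral with Sobolev--Slobodeckij spaces, and
uses duality and interpolation of the latter to gain integrability. It concludes with the
fractional-in-time compactness theorems of \cite{FG} and the variational It\^o formula of
\cite{KR}.

We reprove their result, Theorem~\ref{thm:main} below, without any of these tools. Three
observations make this possible.
\begin{enumerate}
\item The projection onto the first $n$ sine modes commutes with $\D^\gamma$. The
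$H^\gamma$ estimate therefore holds for the plain Galerkin system, which is an SDE in
$\R^n$ with continuous coefficients. No viscosity and no smoothing of $\sigma$ are needed.
\item Odd powers commute with odd periodic extension. After this extension, one application
of Parseval's identity reduces both the Stroock--Varopoulos inequality and the
Sobolev--Slobodeckij bound to inequalities between real numbers.
\item One Ehrling-type inequality yields compactness in $L^{m+1}$ and also shows that the
quadratic variation of the noise term is H\"older continuous along each path. Time
regularity then follows from Kolmogorov's criterion, with no gain of integrability.
\end{enumerate}
Beyond these, only textbook probability is used. We make no attempt to optimise the
threshold $\delta_0$ in the theorem, and our value comes from a higher moment than the one
used in \cite{DGG21}.

The individual ingredients have a long history. Galerkin schemes are standard in the
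$H^{-1}$ theory; see \cite{KR} and, more recently, \cite{BGV,LW}. Deducing the
Stroock--Varopoulos inequality from a pointwise one goes back to \cite{Str,Var}; see also
\cite{BFR}, to which \cite{DGG21} refers for an elementary alternative. For difference
formulas for the periodic fractional Laplacian see \cite{RS}. The bounds \eqref{eq:noise}
and \eqref{eq:power} appear in \cite{DGG21}, the former following \cite{Kry}, and we prove
them again. Time-dependent weights and exponents, used below for coming down from infinity,
are a familiar device in smoothing estimates. The limit is identified through its brackets,
as in \cite{BO,Hof} and \cite{DGG21}.

Section~\ref{sec:formulation} contains the statement. The Galerkin system is estimated in
Section~\ref{sec:apriori}, and its dimension is sent to infinity in
Section~\ref{sec:limit}.

\subsection{Notation}

Let $e^k(x)=\sqrt2\sin(\pi kx)$ and $\lambda_k=(\pi k)^2$ for $k\in\N=\{1,2,\dots\}$. We
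write $(\cdot,\cdot)$ for the inner product of $L^2(I)$ and the dualities extending it, and
set $v_k=(v,e^k)$. The orthogonal projection onto
$V_n=\operatorname{span}\{e^1,\dots,e^n\}$ is denoted by $\Pi_n$. Subscripts $\omega,t,x$
indicate the variable of a function space, and we abbreviate $\sigma(\cdot,v(\cdot))$ to
$\sigma(v)$.

For $\eta\in\R$, the operator $\D^\eta$ multiplies $v_k$ by $\lambda_k^\eta$, and
$H^\eta_x$ is the Hilbert space of sine series with
\[
\|v\|_{H^\eta_x}^2=\sum_{k\in\N}\lambda_k^\eta v_k^2<\infty .
\]
These norms increase with $\eta$, they interpolate with constant one by H\"older's
inequality, and $H^\eta_x$ embeds compactly in $H^{\eta'}_x$ if $\eta>\eta'$. For Lipschitz
$v$ vanishing at $0$ and $1$ we have $\|v\|_{H^1_x}=\|\partial_xv\|_{L^2_x}$. We put
$\Lambda_\eta=\sum_k\lambda_k^\eta$, which is finite for $\eta<-1/2$. For
$\theta\in(0,1)$ and $p>1$,
\[
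\|v\|_{W^{\theta,p}_x}^p=\|v\|_{L^p_x}^p
+\int_{I\times I}\frac{|v(x)-v(y)|^p}{|x-y|^{1+\theta p}}\,dx\,dy .
\]
The norm of the H\"older space $C^\alpha_tX$ is the supremum norm plus the seminorm
$[\,\cdot\,]_{C^\alpha_tX}$. Unless stated otherwise, $N$ is a constant depending only on
$\gamma,m,K,T$, and $N_m$ is a constant depending only on $m$. Both may change between
lines.

\section{Formulation and main result}\label{sec:formulation}

The notion of solution and the hypothesis on $\sigma$ are those of \cite{DGG21}.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:main} consists of a probability space
$(\bar\Omega,\bar\cF,\bar\P)$ with a complete filtration $\bar\F$, independent
$\bar\F$-Wiener processes $(\bar w^k)_{k\in\N}$, and a continuous adapted $H^{-1}_x$-valued
process $\bar u$ with the following properties. The law of $\bar u(0)$ is that of
$u^{(0)}$, almost surely $\bar u\in L^{m+1}_{t,x}$, and for each $\chi\in L^{m+1}_x$, almost
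surely for all $t\in[0,T]$,
\begin{equation}\label{eq:weak}
(\bar u(t)-\bar u(0),\chi)_{H^{-1}_x}=-\int_0^t(\bar u^{[m]},\chi)\,ds
+\sum_{k\in\N}\int_0^t(\sigma(\bar u)e^k,\chi)_{H^{-1}_x}\,d\bar w^k_s .
\end{equation}
\end{definition}

\begin{assumption}\label{as:sigma}
The coefficient $\sigma$ is continuous on $I\times\R$ and satisfies
$|\sigma(x,y)|\le K+\delta|y|^{(m+1)/2}$ there, with constants $K,\delta\ge0$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $\gamma\in(-1,-1/2)$ and $\gamma'=\frac{2(1+\gamma)}{m+1}$. There is
$\delta_0=\delta_0(\gamma,m)>0$ such that, whenever Assumption~\ref{as:sigma} holds with
$\delta\le\delta_0$ and $u^{(0)}\in L^{m+1}_\omega H^\gamma_x$, equation \eqref{eq:main}
has a weak solution obeying the following bounds.
\begin{itemize}
\item[(i)] (Energy estimates.) For every $p\in[0,m+1]$,
\[
\bar\E\|\bar u\|_{L^\infty_tH^\gamma_x}^p
+\bar\E\|\bar u^{[\frac{m+1}2]}\|_{L^2_tH^{1+\gamma}_x}^p
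+\bar\E\|\bar u\|_{L^{m+1}_tW^{\gamma',m+1}_x}^{p(m+1)/2}
\le N\big(\E\|u^{(0)}\|_{H^\gamma_x}^p+1\big).
\]
\item[(ii)] (Coming down from infinity.) For every $t\in(0,T]$,
\[
\bar\E\|\bar u(t)\|_{H^\gamma_x}^2\le N_m\big(t^{-2/(m-1)}+K^2t\big).
\]
\item[(iii)] (Temporal regularity.) For every $\eps>0$ there is
$\eps'=\eps'(\eps,\gamma,m)>0$ with
\[
\bar\E\|\bar u\|_{C^{\eps'}_tH^{\gamma-\eps}_x}^2
\le N\big(\E\|u^{(0)}\|_{H^\gamma_x}^{m+1}+1\big).
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:compare}
This contains the main theorem of \cite{DGG21} (Theorem~2.5 of the arXiv version). There
(iii) is stated for the smaller moment $(m+1)/m<2$, and (ii) is stated as
$\bar\E\|\bar u(t)\|^2_{H^\gamma_x}\le Nt^{-2/(m-1)}$. We obtain the latter with
$N=N_m(1+K^2T^{(m+1)/(m-1)})$. In \cite{DGG21} this constant is written $N(m,T)$, while the
proof given there lets it depend on $\gamma$ and $K$ as well.
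\end{remark}

\begin{remark}
The dependence on $K$ in (ii) cannot be removed. Take $\sigma\equiv K$ and $u^{(0)}=0$, and
suppose that $\bar\E\|\bar u(t)\|_{H^\gamma_x}^2$ is bounded on $[T/2,T]$ uniformly in $K$.
Fix $L>0$, put $s=T-L/K^2$, and let $K\to\infty$. It\^o's formula in $H^{-1}_x$ \cite{KR}
gives
$2\bar\E\int_s^T\|\bar u\|_{L^{m+1}_x}^{m+1}dt
\le\bar\E\|\bar u(s)\|_{H^{-1}_x}^2+L\Lambda_{-1}$.
By H\"older's inequality the drift part of $(\bar u(T)-\bar u(s),e^1)$ then tends to zero in
$L^1_\omega$, while the noise part is Gaussian with variance $L$. Since $L$ is arbitrary,
this is a contradiction. This remark is not used below.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

From now on we set
\[
\beta=1+\gamma\in(0,\tfrac12),\qquad r=\frac{m+1}2,\qquad c=\frac m{r^2}\in(0,1),
\]
so that $(m+1)\gamma'=2\beta$. We approximate \eqref{eq:main} by the following SDE for a
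$V_n$-valued process $v$:
\begin{equation}\label{eq:galerkin}
dv_l=-\lambda_l(v^{[m]},e^l)\,dt+\sum_{k=1}^n(\sigma(v)e^k,e^l)\,dw^k_t,
\qquad l=1,\dots,n.
\end{equation}
Its coefficients are continuous on $V_n$ by dominated convergence. A finite-dimensional SDE
with continuous coefficients and a compactly supported initial law has a probabilistically
weak solution, defined until its norm blows up \cite[Thm.~IV.2.3]{IW}. The aim of this
section is to prove the next statement.

\begin{lemma}\label{lem:apriori}
There is $\delta_0(\gamma,m)>0$ such that, under Assumption~\ref{as:sigma} with
$\delta\le\delta_0$, every solution $v$ of \eqref{eq:galerkin} with bounded $v(0)$ exists
on $[0,T]$ and satisfies (i)--(iii) of Theorem~\ref{thm:main} with $v,v(0)$ in place of
$\bar u,u^{(0)}$. The constants and $\eps'$ depend neither on $n$ nor on $v(0)$.
\end{lemma}

Two deterministic lemmas are needed. The first contains the Stroock--Varopoulos inequality.

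\begin{lemma}\label{lem:sv}
For $\theta\in(0,1)$ and $v\in V_n$,
\begin{equation}\label{eq:sv}
(v^{[m]},\D^\theta v)\ge c\|v^{[r]}\|_{H^\theta_x}^2\ge c\|v\|_{L^{m+1}_x}^{m+1}.
\end{equation}
Moreover, for all $v\in L^{m+1}_x$,
\begin{equation}\label{eq:power}
\|v\|_{W^{\gamma',m+1}_x}^{m+1}\le N\|v^{[r]}\|_{H^\beta_x}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Extend functions on $I$ to odd $2$-periodic functions on $\R$. This commutes with the maps
$v\mapsto v^{[a]}$. Put $\nabla_hf(x)=f(x+h)-f(x-h)$. Then
$\nabla_he^k(x)=2\sin(\pi kh)\sqrt2\cos(\pi kx)$, and the functions $\sqrt2\cos(\pi kx)$
are orthonormal in $L^2(I)$. Hence
$(\nabla_hf,\nabla_hg)=4\sum_k\sin^2(\pi kh)f_kg_k$ for $f,g\in L^2_x$, and so
\begin{equation}\label{eq:parseval}
\int_0^\infty(\nabla_hf,\nabla_hg)\,\frac{dh}{h^{1+2\theta}}
=C_\theta\sum_k\lambda_k^\theta f_kg_k,
\qquad C_\theta=4\int_0^\infty\frac{\sin^2y}{y^{1+2\theta}}\,dy .
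\end{equation}
The integration is justified if $g\in V_n$, when the sum is finite, and if $f=g$, when it
is an identity in $[0,\infty]$.

For real $a>b$ we have $a^{[r]}-b^{[r]}=r\int_b^a|y|^{r-1}dy$. We bound this integral from
above by the Cauchy--Schwarz inequality, and from below by the integral over the centred
interval of the same length. The result, valid for all $a,b$ by symmetry, is
\[
c\,(a^{[r]}-b^{[r]})^2\le(a-b)(a^{[m]}-b^{[m]}),\qquad
|a-b|^{m+1}\le2^{m-1}(a^{[r]}-b^{[r]})^2 .
\]
The first inequality gives
$(\nabla_hv^{[m]},\nabla_hv)\ge c\|\nabla_hv^{[r]}\|_{L^2_x}^2$. Together with
\eqref{eq:parseval} and $\|v^{[r]}\|_{L^2_x}^2=\|v\|_{L^{m+1}_x}^{m+1}$, this proves
\eqref{eq:sv}. The second inequality and the substitution $x=z+h$, $y=z-h$ give
\[
\int_{I\times I}\frac{|v(x)-v(y)|^{m+1}}{|x-y|^{1+2\beta}}\,dx\,dy
\le N\int_0^\infty\|\nabla_hv^{[r]}\|_{L^2_x}^2\frac{dh}{h^{1+2\beta}}
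=NC_\beta\|v^{[r]}\|_{H^\beta_x}^2,
\]
and \eqref{eq:power} follows.
\end{proof}

The second lemma is an Ehrling inequality with explicit constants.

\begin{lemma}\label{lem:ehrling}
For $v\in W^{\gamma',m+1}_x$ and $h\in(0,1]$,
\[
\|v\|_{L^{m+1}_x}\le2h^{\gamma'}\|v\|_{W^{\gamma',m+1}_x}+4h^{-3/2}\|v\|_{H^{-1}_x}.
\]
\end{lemma}

\begin{proof}
Given $x\in I$, choose an interval of length $h$ in $[0,1]$ containing $x$. Let $\varphi$ be
the symmetric tent function with this base and with integral one. Then
$0\le\varphi\le2/h$ and $\|\varphi\|_{H^1_x}=4h^{-3/2}$. Writing
$v(x)=\int_I(v(x)-v(y))\varphi(y)\,dy+(v,\varphi)$ and using Jensen's inequality, we get
\[
|v(x)|\le\Big(2h^{2\beta}\int_I\frac{|v(x)-v(y)|^{m+1}}{|x-y|^{1+2\beta}}\,dy
\Big)^{\frac1{m+1}}+4h^{-3/2}\|v\|_{H^{-1}_x}.
\]
Now take the $L^{m+1}_x$ norm.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}, parts (i) and (ii)]
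Let $q=3(m+1)/\gamma'$, and let $B\ge1$ be a constant for which the Burkholder--Davis--Gundy
(BDG) inequality
$\|\sup_t|M_t|\|_{L^q_\omega}\le B\|\langle M\rangle_T^{1/2}\|_{L^q_\omega}$ holds for all
continuous real local martingales starting at zero. We take
\[
\delta_0=\frac c{16B\Lambda_\gamma^{1/2}} .
\]

\emph{Step 1: the energy inequality.}
Let $\eta\in(-1,\gamma]$. It\^o's formula in $V_n$ gives
\[
d\|v\|_{H^\eta_x}^2=\big(G_\eta-2(v^{[m]},\D^{1+\eta}v)\big)\,dt+dM^\eta,
\qquad d\langle M^\eta\rangle\le4\|v\|_{H^\eta_x}^2G_\eta\,dt,
\]
where $M^\eta$ is a continuous local martingale starting at zero and, by Bessel's inequality
and $|e^l|\le\sqrt2$,
\begin{equation}\label{eq:noise}
G_\eta:=\sum_{k,l\le n}\lambda_l^\eta(\sigma(v)e^k,e^l)^2
\le\sum_l\lambda_l^\eta\|\sigma(v)e^l\|_{L^2_x}^2
\le4\Lambda_\eta\big(K^2+\delta^2\|v\|_{L^{m+1}_x}^{m+1}\big).
\end{equation}
No projection appears in the drift, because $\D^{1+\eta}v\in V_n$. Since
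$4\Lambda_\eta\delta^2\le4\Lambda_\gamma\delta_0^2\le c$, inequality \eqref{eq:sv} yields
\begin{equation}\label{eq:drift}
G_\eta-2(v^{[m]},\D^{1+\eta}v)\le4\Lambda_\eta K^2-c\|v^{[r]}\|_{H^{1+\eta}_x}^2 .
\end{equation}

\emph{Step 2: proof of (i).}
Let $R$ be a constant with $1+\|v(0)\|_{H^\gamma_x}\le R$. Let $\tau_j$ be the minimum of
$T$ and the first time at which $\|v\|_{H^\gamma_x}\ge j$, and put
\[
Z_j=1+\sup_{t\le\tau_j}\|v(t)\|_{H^\gamma_x}^2+\int_0^{\tau_j}\|v^{[r]}\|_{H^\beta_x}^2\,dt .
\]
This random variable is bounded, since by \eqref{eq:sv} the integrand is bounded on bounded
subsets of $V_n$. Step~1 with $\eta=\gamma$ gives
\[
Z_j\le NR^2+\frac2c\sup_{t\le\tau_j}|M^\gamma_t|,\qquad
\langle M^\gamma\rangle_{\tau_j}\le16\Lambda_\gamma Z_j(K^2T+\delta^2Z_j).
\]
By the BDG inequality and the choice of $\delta_0$,
\[
\|Z_j\|_{L^q_\omega}\le NR^2+N\|Z_j\|_{L^q_\omega}^{1/2}+\tfrac12\|Z_j\|_{L^q_\omega},
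\]
whence $\|Z_j\|_{L^q_\omega}\le NR^2$. Letting $j\to\infty$, we see that $v$ does not blow
up on $[0,T]$ and that
\begin{equation}\label{eq:Z}
\|Z\|_{L^q_\omega}\le NR^2,\qquad
Z:=1+\sup_{t\le T}\|v(t)\|_{H^\gamma_x}^2+\int_0^T\|v^{[r]}\|_{H^\beta_x}^2\,dt .
\end{equation}

To replace $R$ by the random initial norm, consider the events
\begin{equation}\label{eq:shells}
\Omega_i=\{i\le1+\|v(0)\|_{H^\gamma_x}<i+1\},\qquad i\in\N,
\end{equation}
discarding those of probability zero. They are determined at time zero, so $v$ also solves
\eqref{eq:galerkin} under $\P(\,\cdot\,|\Omega_i)$, and there \eqref{eq:Z} holds with
$R=i+1$. For $p\in[0,m+1]$ we have $p/2\le q$, and therefore
\[
\E Z^{p/2}\le N\sum_i\P(\Omega_i)(i+1)^p\le N\big(\E\|v(0)\|_{H^\gamma_x}^p+1\big).
\]
By \eqref{eq:power}, each of the three random variables in (i) is at most $NZ^{p/2}$. This
proves (i).

\emph{Step 3: proof of (ii).}
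We use a weight that vanishes at time zero, which removes the initial condition. We also let
the Sobolev exponent move, which makes the constant independent of $\gamma$. Let
$b=\frac{m+1}{m-1}$ be the exponent conjugate to $r$, and let $a=1-\frac1{2b}$. Fix
$t\in(0,T]$, and for $s\in[0,t]$ set
\[
\rho(s)=(s/t)^b,\qquad\eta(s)=\gamma-\beta(1-s/t)^a .
\]
For $0<s<t$ we have $\eta(s)\in(-1,\gamma)$ and
$0\le\dot\eta(s)\le t^{-1}(1-s/t)^{-1/(2b)}$. Moreover
$1\ge-1-2\eta(s)\ge(1-s/t)^a$, so that
\[
\Lambda_{\eta(s)}\le1+\frac1{-1-2\eta(s)}\le2(1-s/t)^{-a}.
\]
The weights $\rho\lambda_l^\eta$ are absolutely continuous on $[0,t]$. Their derivatives are
at most $\rho\,(b/s+\dot\eta)$, because $\lambda^{-1/2}\log\lambda\le1$ for $\lambda\ge1$.
Apply the product rule to $\sum_l\rho\lambda_l^\eta v_l^2$. The martingale part has bracket
at most $NZ^2$, so its mean is zero. Using \eqref{eq:drift},
$\|v^{[r]}\|^2_{H^{1+\eta}_x}\ge\|v\|_{L^2_x}^{m+1}$, and then Young's inequality, we obtain
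\begin{align*}
\E\|v(t)\|_{H^\gamma_x}^2
&\le\E\int_0^t\rho\Big((b/s+\dot\eta)\|v\|_{L^2_x}^2-c\|v\|_{L^2_x}^{m+1}
+4\Lambda_\eta K^2\Big)ds\\
&\le N_m\int_0^t\Big(\rho\,(b/s+\dot\eta)^b+\Lambda_\eta K^2\Big)ds\\
&\le N_m\int_0^t\Big(t^{-b}(1-s/t)^{-1/2}+K^2(1-s/t)^{-a}\Big)ds
\le N_m(t^{1-b}+K^2t).
\end{align*}
As $1-b=-2/(m-1)$, this is (ii).
\end{proof}

\subsection{Time regularity}

We use Kolmogorov's criterion in the following form \cite[Thm.~I.2.1 and its proof]{RY}.
If $\kappa\ge1$ and a continuous process $X$ in a separable Banach space $H$ satisfies
$\|X_t-X_s\|_{L^\kappa_\omega H}\le C|t-s|^{2/\kappa}$ on $[0,T]$, then for
$0<\alpha<1/\kappa$ the $L^\kappa_\omega$ norm of $[X]_{C^\alpha_tH}$ is at most
$N(\alpha,\kappa,T)\,C$.

\begin{proof}[Proof of Lemma~\ref{lem:apriori}, part (iii)]
Let $R$ and $Z$ be as in \eqref{eq:Z}, and let $0\le s<t\le T$. Raise the inequality of
Lemma~\ref{lem:ehrling} to the power $m+1$, integrate over $[s,t]$, and use
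\eqref{eq:power}. With $h=((t-s)/T)^{1/(3(m+1))}$ this gives
\[
\int_s^t\|v\|_{L^{m+1}_x}^{m+1}\,d\tau
\le Nh^{2\beta}Z+N(t-s)h^{-3(m+1)/2}Z^r\le N(t-s)^{\gamma'/3}Z^r .
\]
By Assumption~\ref{as:sigma}, the martingale part of $v_l(t)-v_l(s)$ in
\eqref{eq:galerkin} thus has bracket at most
\[
2\int_s^t\|\sigma(v)\|_{L^2_x}^2\,d\tau\le N(t-s)^{\gamma'/3}Z^r .
\]
By H\"older's inequality, the drift part is bounded in absolute value by
\[
\sqrt2\,\lambda_l(t-s)^{\frac1{m+1}}Z^{\frac m{m+1}}\le N\lambda_l(t-s)^{\gamma'/6}Z^{r/2},
\]
where we used $\gamma'<\frac1{m+1}$, $\frac m{m+1}\le\frac r2$ and $Z\ge1$. Put
$\kappa=12/\gamma'$, so that $\kappa r/2=q$. The BDG inequality and \eqref{eq:Z} show that
$\|v_l(t)-v_l(s)\|_{L^\kappa_\omega}\le N\lambda_l(t-s)^{2/\kappa}R^r$. Hence
\[
\|v(t)-v(s)\|_{L^\kappa_\omega H^{-4}_x}
\le\sum_{l\le n}\lambda_l^{-2}\|v_l(t)-v_l(s)\|_{L^\kappa_\omega}\le N(t-s)^{2/\kappa}R^r ,
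\]
and Kolmogorov's criterion with $\alpha=\gamma'/13$ gives
$\E[v]_{C^\alpha_tH^{-4}_x}^2\le NR^{m+1}$.

Given $\eps>0$, let $\theta=\min\{1,\eps/(\gamma+4)\}$ and $\eps'=\theta\alpha$.
Interpolating between $H^\gamma_x$ and $H^{-4}_x$,
\[
\|v\|_{C^{\eps'}_tH^{\gamma-\eps}_x}
\le Z^{1/2}+(2Z^{1/2})^{1-\theta}[v]_{C^\alpha_tH^{-4}_x}^\theta
\le3Z^{1/2}+[v]_{C^\alpha_tH^{-4}_x}.
\]
The second moment of the left-hand side is therefore at most $NR^{m+1}$. Conditioning on the
events \eqref{eq:shells} and summing over $i$ as before, we obtain (iii).
\end{proof}

\section{Limiting procedure}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_n$ solve \eqref{eq:galerkin}, with $u_n(0)$ distributed as
$\mathbf 1_{\{\|u^{(0)}\|_{H^\gamma_x}\le n\}}\Pi_nu^{(0)}$. These initial values are
bounded, are dominated in norm by $u^{(0)}$, and converge to it in $H^\gamma_x$. By
Lemma~\ref{lem:apriori}, the $u_n$ satisfy (i)--(iii) uniformly in $n$. We complete the
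Wiener processes driving $u_n$ to an infinite independent sequence $w_n=(w^k_n)_{k\in\N}$.

\emph{Step 1: compactness.}
Let $\cZ$ be the separable Banach space $C_tH^{-1}_x\cap L^{m+1}_{t,x}$, and take
$\eps=\beta/2$ in (iii), so that $\gamma-\eps>-1$. We claim that bounded subsets of
\[
C^{\eps'}_tH^{\gamma-\eps}_x\cap L^{m+1}_tW^{\gamma',m+1}_x
\]
are relatively compact in $\cZ$. Indeed, by the Arzel\`a--Ascoli theorem a bounded sequence
has a subsequence $(f_i)$ converging in $C_tH^{-1}_x$. Lemma~\ref{lem:ehrling} then gives
$\limsup_{i,j\to\infty}\|f_i-f_j\|_{L^{m+1}_{t,x}}\le Ch^{\gamma'}$ for all $h\in(0,1]$, with
$C$ independent of $h$. So $(f_i)$ converges in $\cZ$.

By (i), (iii) and Markov's inequality, the laws of $(u_n,w_n)$ are tight on the Polish space
$\cZ\times C([0,T])^\N$. The theorems of Prokhorov and Skorokhod provide, along a
subsequence, copies $\bar z_n=(\bar u_n,\bar w_n)$ of $(u_n,w_n)$ on one probability space
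that converge almost surely to some $\bar z=(\bar u,\bar w)$. In particular $\bar u$ is
continuous in $H^{-1}_x$, belongs to $L^{m+1}_{t,x}$, and has the required initial law.

All the norms in (i)--(iii) are lower semicontinuous functions on $\cZ$. For the
Sobolev--Slobodeckij norm this follows from Fatou's lemma. The others are suprema of
continuous functions involving finitely many Fourier coefficients of $v$ or $v^{[r]}$.
Hence $\bar u$ satisfies (i)--(iii), by Fatou's lemma.

\emph{Step 2: the martingale property.}
Fix $\phi,\psi\in V:=\bigcup_nV_n$. For $z=(v,w)\in\cZ\times C([0,T])^\N$ define
\begin{gather*}
L_t(z)=(v(t)-v(0),\phi)-\int_0^t(v^{[m]},\Delta\phi)\,ds+\sum_k\psi_kw^k_t,\\
A^n_t(z)=\int_0^t\|\Pi_n(\sigma(v)\phi+\psi)\|_{L^2_x}^2\,ds,\qquad
A_t(z)=\int_0^t\|\sigma(v)\phi+\psi\|_{L^2_x}^2\,ds .
\end{gather*}
By dominated convergence along subsequences, the maps $v\mapsto v^{[m]}$ and
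$v\mapsto\sigma(v)$ are continuous from $L^{m+1}_{t,x}$ to $L^1_{t,x}$ and to $L^2_{t,x}$,
respectively. Thus $L_t(\bar z_n)\to L_t(\bar z)$ and $A^n_t(\bar z_n)\to A_t(\bar z)$
almost surely.

As soon as $\phi,\psi\in V_n$, equation \eqref{eq:galerkin} says that
\[
L_t(u_n,w_n)=\sum_{k\le n}\int_0^t(\sigma(u_n)\phi+\psi,e^k)\,dw^k_n ,
\]
which has bracket $A^n(u_n,w_n)$. By (i) with $p=m+1$ and the BDG inequality,
$A^n_t(\bar z_n)$ and $L_t(\bar z_n)^2$ are bounded in $L^r_\omega$. Since $r>1$, they are
uniformly integrable. Let $s<t$ and let $F$ be a bounded continuous function on
$C([0,s];H^{-1}_x)\times C([0,s])^\N$. We may then let $n\to\infty$ in
\[
\bar\E\big[F(\bar z_n|_{[0,s]})(X^n_t-X^n_s)\big]=0,\qquad
X^n=L(\bar z_n)\quad\text{or}\quad X^n=L(\bar z_n)^2-A^n(\bar z_n).
\]
Consequently $L(\bar z)$ is a continuous square-integrable martingale with bracket
$A(\bar z)$ in the filtration generated by $\bar z$. By continuity the same holds in the
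usual augmentation $\bar\F$ of this filtration.

\emph{Step 3: the equation.}
Taking $\phi=0$, L\'evy's characterisation shows that the $\bar w^k$ are independent
$\bar\F$-Wiener processes. Now fix $\phi\in V$ and let $M$ be the martingale $L(\bar z)$
corresponding to $\psi=0$. Comparing with $\psi=e^k$, we find
\[
\langle M\rangle_t=\int_0^t\|\sigma(\bar u)\phi\|_{L^2_x}^2\,ds,\qquad
\langle M,\bar w^k\rangle_t=\int_0^t(\sigma(\bar u)\phi,e^k)\,ds .
\]
The integrands are progressively measurable, because $\bar u$ is continuous and adapted in
$H^{-1}_x$ and Borel subsets of $L^{m+1}_x$ are Borel in $H^{-1}_x$. Therefore
\[
\bar\E\Big\langle M-\sum_{k\le j}\int_0^\cdot(\sigma(\bar u)\phi,e^k)\,d\bar w^k\Big\rangle_T
=\bar\E\int_0^T\|(1-\Pi_j)(\sigma(\bar u)\phi)\|_{L^2_x}^2\,ds\longrightarrow0
\]
as $j\to\infty$. By Doob's inequality,
$M=\sum_k\int_0^\cdot(\sigma(\bar u)e^k,\phi)\,d\bar w^k$. With $\phi=\D^{-1}\chi$, this is
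\eqref{eq:weak} for $\chi\in V$.

Finally, $V$ is dense in $L^{m+1}_x$ by Fej\'er's theorem, and every term of
\eqref{eq:weak} is continuous in $\chi\in L^{m+1}_x$, uniformly in $t$ and in probability.
For the stochastic term this holds because its norm in $L^2_\omega C_t$ is at most
\[
2\|\sigma(\bar u)\|_{L^2_{\omega,t,x}}\|\D^{-1}\chi\|_{L^\infty_x}
\le N\|\sigma(\bar u)\|_{L^2_{\omega,t,x}}\|\chi\|_{L^2_x}.
\]
Hence \eqref{eq:weak} holds for all $\chi\in L^{m+1}_x$, and the theorem is proved.
\end{proof}

\end{document}
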